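# Exact amplitudes in the crossover from random deposition to growth with surface relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** When random deposition competes with a correlated solid-on-solid process of small probability $p$, scaling arguments predict a crossover time $t_0\sim p^{-2}$ but leave all prefactors undetermined. We solve this crossover for deposition with relaxation to the lowest neighboring column. As $p\to0$, the rescaled surface becomes a reversible diffusion with an explicit convex energy. This gives a proof of the predicted roughness scaling in every dimension, provided the correlation volume is small compared with $1/[p\ln(1/p)]$. In one dimension the limit is solved by a $2\times2$ transfer matrix. Under the same condition we obtain the full Family-Vicsek function, with surface tension $\nu=(4-2\sqrt2)p^2$ and saturation roughness $W_{sat}^2\simeq(2+\sqrt2)L/(96p^2)$. The nonlinear current on a tilted substrate is also obtained in closed form, with no upper limit on the system size.

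## I. Introduction

Competitive growth models describe films formed by more than one aggregation mechanism. In a widely studied family, a particle follows a correlated rule with probability $p$, and otherwise sticks where it lands (random deposition, RD). The roughness $W(L,t)$ of a substrate of size $L$ first grows as $t^{1/2}$. After a time $t_0$ it follows Family-Vicsek scaling [1]:

$$W\approx Ct^\beta\quad(t_0\ll t\ll t_\times),\qquad W\approx AL^\alpha\quad(t\gg t_\times),\qquad t_\times\approx BL^z. \tag{1}$$

For small $p$ the amplitudes diverge as

$$A\sim p^{-\delta},\qquad B\sim p^{-y},\qquad C\sim p^{-\gamma}. \tag{2}$$

Horowitz, Monetti and Albano [2] introduced the RD-RDSR model, whose correlated component is random deposition with surface relaxation [3]. Their simulations gave $\delta\approx1$ and $y\approx2$, which Braunstein and Lam [4] explained by scaling. Aarão Reis [5] argued that $A\sim t_0^{1/2}$ and $B\sim t_0$ in all dimensions, with $t_0\sim p^{-2}$ for solid-on-solid rules and $t_0\sim p^{-1}$ for lateral aggregation. A random walk picture led to the same classification [6], although its generality has been disputed [7].

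These arguments assume Eq. (1) and determine only exponents. Expansions of the master equation [8,9] give an Edwards-Wilkinson (EW) equation with surface tension $\nu\sim p^2$, but the prefactor contains an undetermined coefficient from the regularization of step functions. Rigorous results are scarce. For the related two-choice allocation process on a ring, recent work places the stationary height range between orders $L^{1/2}$ and $L$ [10].

Here we derive the scaling of the RD-RDSR model from its microscopic rules, and compute its amplitudes in one dimension. The starting point is that the mean effect of relaxation is the gradient of a convex function. For small $p$, the irreversible growth process therefore reduces to an equilibrium problem. To our knowledge, neither this equilibrium state nor the amplitudes have been given before.

Several ingredients have precedents. The analogous diffusion limit for queues without spatial structure appears in Ref. [11], and Gibbs states of rank-based diffusions in Ref. [12]. We use couplings with common noise, as in Ref. [13], and the Helffer-Sjöstrand method [14]. Fluctuation bounds for other degenerate convex energies are proved in Ref. [15], and a general stability theorem for log-concave diffusions in Ref. [16].

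The model and the results are presented in Sec. II. The proofs are in Sec. III, first for general dimension and then for one dimension. Section IV contains our conclusions.

## II. Lattice model and exact results

The substrate is a periodic $d$-dimensional lattice of $N=L^d$ columns, initially flat. We take $p\le1/2$ and, for a reflection argument, $L$ a multiple of 4.

Particles arrive at each column $z$ as a Poisson process of unit rate. With probability $1-p$ a particle sticks at $z$. With probability $p$ it goes to the lowest column of the set $\mathcal N_z$ formed by $z$ and its nearest neighbors. It stays at $z$ if $z$ is among the lowest, and other ties are broken uniformly. This is the rule described in Ref. [5]. The variant that chooses at random among all lower neighbors is not treated here.

The roughness is defined by $W^2=E\,\overline{(h-\bar h)^2}$, where bars are spatial averages and $E$ is the expectation. We write

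$$s=p^2t,\qquad \xi=\min(L,\sqrt s),\qquad \varepsilon=p\ln(1/p),$$

so that $\xi$ plays the role of the correlation length. Positive constants $c$ and $K$ depend only on $d$, unless a subscript indicates otherwise. The sign $\simeq$ means that the ratio of the two sides tends to 1.

Define the energy

$$H(x)=\sum_zH_z,\qquad H_z=x_z-\min_{y\in\mathcal N_z}x_y, \tag{3}$$

and the diffusion

$$dX=-\nabla H(X)\,ds+d\mathcal B, \tag{4}$$

where $\mathcal B$ is a standard Brownian motion in $\mathbb R^N$. The centered profile $Y=X-\bar X$ has the equilibrium law $\pi\propto e^{-2H}$. Let $w(L,s)$ be the roughness of $X$ with a flat start. It does not depend on $p$.

**Result 1 (all dimensions).** As $p\to0$, with $L$ and $t>0$ varying in any way such that $\varepsilon\xi^d\to0$,

$$W(L,t)\simeq p^{-1}w(L,p^2t). \tag{5}$$

Moreover, for all $L$ and $s$,

$$c\,\Phi(\xi)\le w^2(L,s)\le K\,\Phi(\xi), \tag{6}$$

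where $\Phi(\xi)=\xi^2$ for $\xi\le1$. For $\xi\ge1$, $\Phi(\xi)$ equals $\xi$ in $d=1$, $1+\ln\xi$ in $d=2$, and $1$ in $d\ge3$.

This covers the random, growth and saturation regimes, with $\delta=1$ and $y=2$. If $\varepsilon L^d\to0$, the time is unrestricted. If $\varepsilon s^{d/2}\to0$, the size is unrestricted.

**Result 2 (one dimension).** As $p\to0$ and $\xi\to\infty$ with $\varepsilon\xi\to0$,

$$W^2\simeq\frac{L}{24\nu}\left[1-\frac6{\pi^2}\sum_{n\ge1}\frac{e^{-8\pi^2n^2\nu t/L^2}}{n^2}\right],\qquad \nu=\nu_0p^2,\qquad \nu_0=4-2\sqrt2. \tag{7}$$

The limits of Eq. (7) are $W^2\simeq\sqrt{t/(2\pi\nu)}$ and $W^2\simeq L/(24\nu)$. Define $t_0$ and $t_\times$ by the intersections of successive asymptotes, starting with $W^2=t$. The proportionalities of Ref. [5] then become

$$t_0=\frac{2+\sqrt2}{8\pi p^2},\qquad A=\sqrt{\frac{\pi t_0}{12}},\qquad B=\frac{\pi^2t_0}{144},\qquad C=t_0^{1/4}. \tag{8}$$

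Surface tension can also be measured by tilting the substrate [17]. In $d=1$, impose $h_{z+L}=h_z+mL$, with $mL$ an integer. Let $J$ be the long-time average (or any of its limit points) of the mean net number of rightward hops per column and unit time.

**Result 3 (current).** Let $\mu\in(-1,1)$ be the solution of

$$2pm=\frac{\mu}{r(r-1)},\qquad r=\sqrt{2-\mu^2}. \tag{9}$$

Then, for all $p$, $m$ and $L$,

$$|J/p+\mu|\le K\sqrt\varepsilon+e_L, \tag{10}$$

where $e_L$ depends only on $L$ and tends to zero as $L\to\infty$.

Here $t\to\infty$ and $L\to\infty$ may be taken before $p\to0$. For $\sqrt\varepsilon\ll p|m|\ll1$ one finds $J\simeq-\nu m$, with the same $\nu$ as in Eq. (7).

## III. Scaling theory for the crossover

### A. Properties of the limiting diffusion

The function $H$ is convex and homogeneous of degree one, with bounded partial derivatives. On a connected set $S$, following a path from a highest to a lowest column gives

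$$\max_Sx-\min_Sx\le\sum_{z\in S}H_z. \tag{11}$$

Hence $\pi$ is a log-concave probability law on the hyperplane $\bar y=0$. Its mean vanishes by translation invariance. Put $\sigma^2=E_\pi|Y|^2$, with $|\cdot|$ the Euclidean norm. Borell's inequality for log-concave laws gives $E_\pi|Y|^j\le K_j\sigma^j$.

When second derivatives are needed, we replace each minimum by $-\theta\ln\sum_{y\in\mathcal N_z}e^{-x_y/\theta}$. The resulting convex energy $H_\theta$ satisfies $|H_\theta-H|\le KN\theta$. Its Hessian is

$$q\cdot H_\theta''q=\frac1\theta\sum_z\sum_{\{y,y'\}\subset\mathcal N_z}v^z_yv^z_{y'}(q_y-q_{y'})^2,$$

with weights $v^z_y\propto e^{-x_y/\theta}$ normalized on $\mathcal N_z$. For a real Fourier mode $\phi$ of unit norm and wave vector $k\in[-\pi,\pi]^d$, this implies

$$\phi\cdot H_\theta''\phi\le K|k|^2N^{-1}\,\mathrm{Tr}\,H_\theta''. \tag{12}$$

Equation (4) has a unique strong solution, since its drift is bounded. By convexity, the smoothed solution with the same noise obeys $|X_\theta-X|^2\le4s\sup|H_\theta-H|$. We may therefore let $\theta\to0$ at fixed $L$. In particular, $Y$ is reversible with respect to $\pi$. Three further properties will be used.

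*Contraction.* By convexity, the distance between two solutions with the same noise never increases.

*Mixing.* Start two solutions at $y$ and $y'$, and push the first toward the second with an extra drift of size $|y-y'|/T$. They meet by time $T$. By Girsanov's formula and Pinsker's inequality, the unperturbed laws at time $T$ differ by at most $|y-y'|/(2\sqrt T)$ in total variation. Now draw $y'$ from $\pi$. If $|y|\le M\sigma$, contraction bounds every moment of $|Y(T)|/\sigma$ in terms of $M$. Thus, for fixed $M$, these moments approach their equilibrium values as $T/\sigma^2\to\infty$, uniformly in $L$ and $y$.

*Rarity of ties.* Let $G_z$ be the difference between the two lowest values of $X$ in $\mathcal N_z$. Each $X_x-X_y$ is a Brownian motion with bounded drift. By Tanaka's formula, its mean local time at any level during a unit interval is at most $K$. Therefore, from any initial state,

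$$E\int_0^1\mathbf 1(G_z\le a)\,ds\le Ka. \tag{13}$$

### B. Coupling to the lattice model

Set $X^p(s)=p[h(s/p^2)-s/p^2]$. Let $n_x$ be the sum over $z$ of the probabilities that a relaxing particle released at $z$ lands at $x$. Column $x$ grows at rate $1-pg_x$, where $g_x=1-n_x$. Thus $X^p$ has drift $-g$.

A choice of a lowest column in each neighborhood defines a linear function that touches $H$ from below. The vector $g$ is an average of the gradients of such functions. Hence *$g$ is a subgradient of $H$ at $X^p$*, and

$$D\equiv U\cdot[g-\nabla H(X)]\ge0,\qquad U=X^p-X.$$

We show that, from any common initial profile, the processes can be coupled so that

$$E|U(s)|^2+2\int_0^sED\,ds'\le KN\varepsilon(1+s), \tag{14}$$

$$\left(E|U(s)|^8\right)^{1/4}\le K[1+N\varepsilon(1+s)]. \tag{15}$$

The Komlós-Major-Tusnády theorem [18] couples a compensated unit-rate Poisson process on $[0,T]$ to a Brownian motion. Their maximal difference exceeds $K\ln T+a$ with probability at most $Ke^{-ca}$. Apply it independently to the RD arrivals of each column and each interval $n\le s\le n+1$.

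On such an interval, the rescaled RD noise is the increment of $\sqrt{1-p}\,\mathcal B'$ plus a remainder $R$. The components of $R$ are centered, independent of each other and independent of the past. They satisfy $\|\sup|R_x|\|_j\le K_j\varepsilon$, where $\|\cdot\|_j$ is the $L^j$ norm.

Drive $X$ with $\mathcal B=\sqrt{1-p}\,\mathcal B'+\sqrt p\,\mathcal B''$, where $\mathcal B''$ is an independent Brownian motion. Then $V=U-R$ satisfies

$$dV=-(g-\nabla H)\,ds+d\mathcal M.$$

Here $\mathcal M$ is the compensated contribution of the relaxing particles minus $\sqrt p\,\mathcal B''$. It remains a martingale when the RD arrivals and $\mathcal B'$ are revealed for the whole interval. Its components are orthogonal, with jumps of size $p$ and variance rates at most $Kp$.

Itô's formula for $|V|^2$ gives

$$|U(s)|^2-|U(n)|^2+2\int_n^sD=2\int_n^sV\cdot d\mathcal M+2U(n)\cdot R(s)+Z,$$

$$Z=[\mathcal M]+2\int_n^sR\cdot(g-\nabla H)+2[V(s)-U(n)]\cdot R(s)+|R(s)|^2,$$

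where $[\mathcal M]$ is the total quadratic variation on $[n,s]$. Estimating column by column, $\|Z\|_4\le KN\varepsilon$. The other two terms on the right have zero mean given the past at time $n$. Summing over intervals proves Eq. (14).

By the Burkholder-Rosenthal inequalities, those two terms have conditional $L^4$ norm at most $K\sqrt\varepsilon\,(|U(n)|+\sqrt N)$. Let $u$ be the supremum of $\||U|^2\|_4$ up to time $s$. Burkholder's inequality for the sum over intervals gives

$$u\le KN\varepsilon(1+s)+K\sqrt{\varepsilon(1+s)(u+N)},$$

which implies Eq. (15).

### C. Equilibrium fluctuations

We need the following bound for every nonconstant Fourier mode:

$$S(k)\equiv E_\pi(\phi\cdot Y)^2\le K/|k|^2. \tag{16}$$

Here we prove it for $d\ge2$. The case $d=1$ is proved independently in Sec. III F. Finitely many sizes can be absorbed into $K$, so $L$ may be taken large.

The difficulty is that $H$ is piecewise linear, so its curvature is concentrated on ties. For neighboring columns $x,y$, let $a=v^x_xv^x_y/\theta$, with $\theta\le1$. The main step is the inequality

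$$(E_\pi|f|)^2\le K\,E_\pi\left[|\nabla f|^2+af^2\right] \tag{17}$$

for smooth functions $f$ of the height differences.

*Exponential moments.* The law $\pi$ is reflection positive across planes of sites. Indeed, for $z$ in such a plane,

$$e^{-2H_z}=\min(\alpha_+,\alpha_-)=\int_0^\infty\mathbf 1(\alpha_+>u)\,\mathbf 1(\alpha_->u)\,du,$$

where $\alpha_\pm$ are the mirror-image factors computed from the two closed half-lattices. Every other factor of $e^{-2H}$ involves only one half.

Tile the lattice by cubes of side 2 centered on one of the $2^d$ sublattices of spacing 2. For a set $\mathcal A$ of centers, the chessboard estimate [19] and $H_z\ge0$ give

$$E_\pi\prod_{z\in\mathcal A}e^{H_z}\le\left(E_\pi e^H\right)^{2^d|\mathcal A|/N}.$$

By homogeneity, $E_\pi e^H=2^{N-1}$. Hölder's inequality over the sublattices then gives, for any set $\mathcal A$,

$$E_\pi\exp\Big(2^{-d}\sum_{z\in\mathcal A}H_z\Big)\le2^{|\mathcal A|}.$$

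Let $\mathcal C_j$ be the cube of radius $2j$ around $x$. Let $o_j$ be the range of heights on the shell $\mathcal C_{j+1}\setminus\mathcal C_j$, and put $o=\min_{1\le j\le n}o_j$. The shells are disjoint, and they are connected because $d\ge2$. Equation (11) therefore gives

$$E_\pi\exp(2^{-d}n\,o)\le K_n. \tag{18}$$

*Conditioning.* Let $E_j$ be the expectation given the heights outside $\mathcal C_j$. This conditional law is log-concave and depends only on the $j$th shell. Since $H$ is submodular, it increases stochastically with the shell heights [20].

Compare it with the laws obtained by setting all shell heights to their maximum, or to their minimum. This shows that its total variance is at most $K_n(1+o_j)^2$. It also shows that the event $\mathcal G$, that the range on $\mathcal C_j$ is at most $\ell=o_j+K_n$, has conditional probability at least $1/2$.

For a log-concave law, $\mathrm{Var}f/E|\nabla f|^2$ is at most a universal multiple of the total variance [21]. Consequently,

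$$E_jf^2\le K_n(1+o_j)^2E_j|\nabla f|^2+K\,E_j[f^2\mathbf 1_{\mathcal G}].$$

*Creating a tie.* Freeze all heights except $X_x$ and $X_y$, and let $b$ be the lowest frozen height in $\mathcal N_x$. On $\mathcal G$, the pair $(X_x,X_y)$ lies in the square $Q=[b-\ell-2,b+\ell]^2$. The density varies on $Q$ by a factor of at most $e^{K(1+\ell)}$.

If $b-2\le X_y\le b-1$ and $X_y\le X_x\le X_y+\theta$, then $a\ge c/\theta$. Integrate $\nabla f$ from this strip, first in $X_x$ and then in $X_y$. For Lebesgue measure this gives

$$\int_Qf^2\le K(1+\ell)^3\int_Q\left(|\nabla f|^2+af^2\right).$$

Combining these estimates,

$$E_jf^2\le K_ne^{K_*o_j}E_j\left[|\nabla f|^2+af^2\right],$$

where $K_*$ depends on $d$ but not on $n$. By the Cauchy-Schwarz inequality,

$$(E_\pi|f|)^2\le E_\pi e^{K_*o}\,\sum_{j\le n}E_\pi\left[e^{-K_*o_j}f^2\right].$$

Fixing $n\ge2^dK_*$ and using Eq. (18) proves Eq. (17). For $\theta\le1/N$, it also holds under $\pi_\theta\propto e^{-2H_\theta}$, since the two densities are comparable.

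*The variance bound.* The Helffer-Sjöstrand variational formula [14] for $\pi_\theta$ reads

$$\mathrm{Var}(\phi\cdot Y)=\sup_q\Big\{2\phi\cdot Eq-E\Big[\sum_x|\nabla q_x|^2+2q\cdot H_\theta''q\Big]\Big\},$$

where $q$ ranges over gradients of smooth, compactly supported functions of $Y$. Apply Eq. (17) to $f=q_x-q_y$ and sum over bonds. The subtracted term is then at least $c\sum_{\langle xy\rangle}(Eq_x-Eq_y)^2$. Maximizing over $Eq$ and letting $\theta\to0$ gives Eq. (16).

### D. Growth from a flat substrate

*Short times.* Homogeneity gives $X\cdot\nabla H=H$, and so

$$\frac{dw^2}{ds}=1-\frac1N-\frac2N\,EH.$$

The same identity holds exactly for $p^2W^2$, because $X^p\cdot g=H(X^p)$ and $\sum_xg_x=0$. In both cases $EH/N$ lies between zero and $K$ times the rescaled roughness. Hence

$$w^2\ \text{ and }\ p^2W^2\ \text{ are at most } s,\ \text{ and equal }\ (1-1/N)\,s\,[1+O(\sqrt s)]. \tag{19}$$

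*Upper bound.* Let $\tilde Y$ be the stationary centered process with the additional drift $-\tilde Y/s$. Its law is $\tilde\pi\propto e^{-|y|^2/s}\pi$. With common noise, $|Y-\tilde Y|$ grows at rate at most $|\tilde Y|/s$. It follows that

$$E|Y(s)|^2\le9E_{\tilde\pi}|Y|^2.$$

Define $\Psi(b)=-\ln E_\pi e^{-|Y-b|^2/s}$, which is convex by Prékopa's theorem. For any law $\varrho$, with Ent denoting relative entropy,

$$\Psi(b)\le s^{-1}E_\varrho|Y-b|^2+\mathrm{Ent}(\varrho|\pi).$$

Equality holds for $b=0$ and $\varrho=\tilde\pi$. Thus $E_{\tilde\pi}|Y|^2\le s\Psi(0)$.

Now draw $Y$ from $\pi$ and observe it with independent Gaussian noise of variance $s$ in each mode. Take $\varrho$ to be the conditional law of $Y$ given the observation, and $b$ its mean. Since $Eb=0$, convexity gives $\Psi(0)\le E\Psi(b)$.

The mean square error is at most that of the best linear estimator, $\sum_ksS(k)/[s+S(k)]$. The mean relative entropy is the mutual information. It is at most its Gaussian value, $\frac12\sum_k\ln[1+S(k)/s]$. Therefore

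$$w^2(L,s)\le\frac{27s}{2N}\sum_{k\ne0}\ln\left[1+\frac{S(k)}s\right].$$

Inserting Eq. (16) and summing gives the upper bound of Eq. (6) for $s\ge1$. For $s\le1$ it follows from Eq. (19).

*Lower bound.* Work with $H_\theta$. The linear response $q$ to a perturbation $\phi$ applied at time $s'\in[s-u,s]$ solves $\dot q=-H_\theta''q$. Thus $\int q\cdot H_\theta''q\le1/2$.

Itô's formula for $H_\theta(X_\theta)$ and the boundedness of its first derivatives give

$$E\int_{s-u}^s\mathrm{Tr}\,H_\theta''\le KN(u+\sqrt u).$$

By the Cauchy-Schwarz inequality and Eq. (12),

$$1-E\,\phi\cdot q(s)=E\int_{s'}^s\phi\cdot H_\theta''q\le K|k|(u+\sqrt u)^{1/2}.$$

For $u=c\min(s,|k|^{-2})$, the right side is at most $1/2$. Gaussian integration by parts then shows that $\phi\cdot X_\theta(s)$ has covariance at least $u/2$ with $\phi\cdot[\mathcal B(s)-\mathcal B(s-u)]$. Its variance is therefore at least $u/4$. Letting $\theta\to0$,

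$$w^2\ge\frac cN\sum_{k\ne0}\min(s,|k|^{-2})\ge c\,\Phi(\xi).$$

This completes the proof of Eq. (6). By mixing, $\sigma^2/N$ is also comparable to $\Phi(L)$.

### E. Roughness of the lattice model

It suffices to prove Eq. (5) along subsequences. If $s\to0$, it follows from Eq. (19). If $s$ stays away from zero, we use the consequence of Eq. (14),

$$|pW-w|^2\le K\varepsilon(1+s).$$

By Eq. (6) and $\varepsilon\xi^d\to0$, this is $o(w^2)$ when $s\le L^2$. When $s>L^2$ we have $\varepsilon N\to0$, and the error is still $o(w^2)$ if $s/\sigma^2$ is bounded.

The remaining case is $\varepsilon N\to0$ with $s/\sigma^2\to\infty$. We must show that coupling errors do not accumulate.

Fix a large $M$. Divide $[0,s]$ into equal intervals of length $T\in[\tau\sigma^2,2\tau\sigma^2]$, and measure norms in units of $\sigma$. Let $R_i$ be the norm of the centered profile of $X^p$ at time $iT$, and let $Q_i=(R_i-M)_+$.

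On each interval, restart the coupling from the current lattice profile, and call the final error $\Delta_i$. With the same noise, also run the diffusion from the nearest point of the ball of radius $M$, and call its final norm $\zeta_i$. Contraction gives

$$|R_{i+1}-\zeta_i|\le Q_i+\Delta_i. \tag{20}$$

Choose $\tau$ large, depending on $M$. By mixing and Eqs. (14) and (15), once $\varepsilon N$ is small enough we have, conditionally on the past,

$$|E\zeta_i^2-1|\le M^{-1},\qquad E\Delta_i^2\le M^{-2},\qquad E(\zeta_i+\Delta_i)^8\le K,$$

with $K$ independent of $M$.

Equation (20) implies $Q_{i+1}\le(Q_i+\zeta_i+\Delta_i-M)_+$. Since $Q_0=0$, iteration gives

$$Q_i\le\max_{1\le j\le i}(\Sigma_j-jM/2)_+,$$

where $\Sigma_j$ is the sum of the last $j$ variables $\zeta+\Delta$, each centered by its conditional mean. Burkholder's inequality gives $E\Sigma_j^8\le Kj^4$. Hence

$$EQ_i^2\le K\sum_{j\ge1}j^4(jM)^{-6}\le KM^{-6}.$$

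By Eq. (20), $ER_i^2=1+O(1/M)$ for all $i\ge1$. Since $M$ is arbitrary, $p^2W^2\simeq\sigma^2/N\simeq w^2$. Result 1 is proved.

### F. Transfer matrix in one dimension

In terms of the steps $\eta_z=2(X_{z+1}-X_z)$, the equilibrium weight is

$$\prod_z\exp[-\max(0,\eta_{z-1},-\eta_z)],$$

subject to $\sum_z\eta_z=0$. Assign each step to the higher of its two columns. Once the signs of the steps are fixed, the factor at $z$ depends only on the steps assigned to $z$.

Insert $e^{\mu\sum\eta_z}$, with $|\mathrm{Re}\,\mu|<1$, and integrate over the magnitudes without the constraint. An ascending site contributes $1/(1-\mu)$, a descending site $1/(1+\mu)$, and a valley $1$. A peak contributes

$$\int_0^\infty\!\!\int_0^\infty e^{-\max(a,b)+\mu(a-b)}\,da\,db=\frac2{1-\mu^2}.$$

The transfer matrix between consecutive signs is therefore

$$\mathsf T(\mu)=\begin{pmatrix}\dfrac1{1-\mu}&\dfrac2{1-\mu^2}\\[2mm]1&\dfrac1{1+\mu}\end{pmatrix}. \tag{21}$$

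With $r=\sqrt{2-\mu^2}$, its eigenvalues are $\Lambda(\mu)=1/(r-1)$ and $-1/(r+1)$. Thus

$$(\ln\Lambda)'(\mu)=\frac\mu{r(r-1)},\qquad \chi\equiv(\ln\Lambda)''(0)=1+\frac1{\sqrt2}. \tag{22}$$

The total weight of profiles with $\sum\eta_z=M$ is

$$Z_L(M)=\frac1{2\pi}\int e^{-iqM}\,\mathrm{Tr}\,\mathsf T(iq)^L\,dq.$$

The spectral projections of $\mathsf T(iq)$ have norm at most $K(1+|q|)$, so

$$\|\mathsf T(iq)^n\|\le K(1+|q|)\,\Lambda(0)^n(1+q^2/2)^{-n/2}. \tag{23}$$

Dominated convergence gives $Z_L(0)\simeq\Lambda(0)^L/\sqrt{2\pi\chi L}$. We draw two consequences.

First, consider the steps on half of the ring, and bound the weight of the remaining sites by Eq. (23). The law of these steps then has a uniformly bounded density relative to the stationary Markov chain defined by $\mathsf T(0)$. In that chain the steps have zero mean and exponentially decaying covariances. Splitting the ring in two gives

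$$E_\pi\Big(\sum_za_z\eta_z\Big)^2\le K\sum_za_z^2. \tag{24}$$

Summation by parts now proves Eq. (16) in $d=1$.

Second, divide the ring into finitely many arcs of relative lengths $l_j$. The joint characteristic function of their assigned step sums, divided by $\sqrt L$, is a ratio of integrals of traces of products of powers of $\mathsf T$. By Eq. (23), its value at $(b_j)$ tends to

$$\frac{\int\exp[-\frac\chi2\sum_jl_j(q+b_j)^2]\,dq}{\int\exp(-\frac\chi2q^2)\,dq}.$$

This is the characteristic function of the increments of a Brownian bridge with variance parameter $\chi$. By Eq. (24), individual boundary steps are negligible, and the mean square height variation within an arc is at most $K$ times its length.

Hence $u=Y/L$, viewed as a sequence of real Fourier coefficients, converges in law in $\ell^2$. Its moments converge too, by Borell's inequality. The limiting coefficients are independent centered Gaussians. Those with $k=2\pi n/L$ have variance

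$$\frac{\chi}{4(2\pi n)^2}=\frac1{2\kappa_n},\qquad \kappa_n=\nu_0(2\pi n)^2,\qquad \nu_0=\frac2\chi=4-2\sqrt2. \tag{25}$$

### G. The one-dimensional scaling function

By Result 1, it suffices to prove Eq. (7) for $w$, with $(\nu,t)$ replaced by $(\nu_0,s)$. Along a subsequence, $s/L^2$ tends to infinity, to a positive constant, or to zero.

*Saturation.* If $s/L^2\to\infty$, mixing and Eq. (25) give $w^2/L\to\sum_{n\ge1}1/\kappa_n=1/(24\nu_0)$.

*Times of order $L^2$.* First start in equilibrium, and put $u(\tau)=Y(L^2\tau)/L$. Fix a mode $\phi$ with index $n$, and write $\kappa=\kappa_n$. Then

$$du_\phi=f\,d\tau+d\mathcal B_\phi,\qquad f=-L\,\phi\cdot\nabla H,$$

with $\mathcal B_\phi$ a standard Brownian motion.

Under $\pi_\theta$, integration by parts gives $2E(\phi\cdot\nabla H_\theta)^2=E\,\phi\cdot H_\theta''\phi$ and $E\,\mathrm{Tr}H_\theta''=2E|\nabla H_\theta|^2\le KL$. By Eq. (12), $Ef^2\le Kn^2$. Integration by parts also gives $E[fF]=-\frac12E\,\partial_\phi F$ for Lipschitz functions $F(u)$.

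We claim that, uniformly over 1-Lipschitz $F$,

$$E[(f+\kappa u_\phi)F]\to0\qquad(L\to\infty). \tag{26}$$

We may assume $F(0)=0$. Set all but the first $j$ modes to zero in the argument of $F$, and mollify at scale $1/j$. By Eq. (16), this changes the left side by at most $K_nj^{-1/2}$. For the modified function, the left side equals $E[\kappa u_\phi F-\frac12\partial_\phi F]$. At fixed $j$, these integrands are locally equicontinuous with quadratic growth. Their means thus converge uniformly to those under the Gaussian law (25), which vanish. Letting $j\to\infty$ proves the claim.

By contraction, $F_\tau(u)=E[u_\phi(\tau)\,|\,u(0)=u]$ is 1-Lipschitz. Let $\Gamma(\tau)=E[u_\phi(0)u_\phi(\tau)]$. Reversibility and Eq. (26) give

$$\Gamma'=E[fF_\tau]=-\kappa\Gamma+o(1).$$

Hence $\Gamma\to e^{-\kappa\tau}/(2\kappa)$ and $E\,\partial_\phi F_\tau=-2\Gamma'\to e^{-\kappa\tau}$, uniformly on bounded intervals.

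Define

$$\mathcal E_\phi=u_\phi(\tau)-e^{-\kappa\tau}u_\phi(0)-O_\phi,\qquad O_\phi=\int_0^\tau e^{-\kappa(\tau-\tau')}d\mathcal B_\phi(\tau').$$

In the martingale representation of $u_\phi(\tau)$, the coefficient of $d\mathcal B_\phi(\tau')$ is $\partial_\phi F_{\tau-\tau'}$. Therefore

$$E\mathcal E_\phi^2=(1+e^{-2\kappa\tau})\Gamma(0)-2e^{-\kappa\tau}\Gamma(\tau)+\int_0^\tau\left[e^{-2\kappa\tau'}+4e^{-\kappa\tau'}\Gamma'(\tau')\right]d\tau'\to0.$$

Equation (16) controls the sum over modes, so $E|\mathcal E|^2\to0$.

To pass to a flat start, condition on $|u(0)|<a$. For each $a>0$, the Gaussian limit keeps the probability of this event away from zero. The event is independent of the noise. On it, the flat solution with the same noise stays within distance $a$ of $u$. Thus

$$\left(E|u^{\rm flat}(\tau)-O|^2\right)^{1/2}\le2a+o(1).$$

Letting $a\to0$ gives $w^2/L\to\sum_{n\ge1}(1-e^{-2\kappa_n\tau})/\kappa_n$, which is Eq. (7).

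*Times much smaller than $L^2$.* Compare $X$ with a solution $X'$ on a ring of size $\ell\simeq M\sqrt s$, with $M\ge1$ fixed. Use the same noise on columns $1,\dots,\ell$, and put $V=X-X'$. Choose a cutoff $0\le\rho\le1$ with slope at most $K/\ell$. Let it vanish within three sites of both ends and equal 1 on the middle half.

If $y$ and $y'$ are the lowest columns of $\mathcal N_z$ for $X$ and $X'$, then

$$\frac d{ds}\sum_x\rho_x^2V_x^2=-2\sum_z\left(\rho_{y'}^2V_{y'}-\rho_y^2V_y\right).$$

Only terms with $y\ne y'$ contribute, and for them $V_{y'}-V_y\ge G_z$. Each contribution is therefore at most

$$\left(K\hat\rho\hat V/\ell-2\hat\rho^2G_z\right)_+,$$

where hats denote maxima of absolute values on $\mathcal N_z$.

Since $|\dot V_x|\le K$, during a unit interval $\hat V$ exceeds its initial value $\hat V_0$ by at most $K$. By Eq. (13), the mean contribution of that interval is at most $KE(1+\hat V_0)^2/\ell^2$.

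The mean heights are Brownian motions with variances $s/L$ and $s/\ell$ at time $s$. Together with Eq. (6), this gives $E\hat V_0^2\le K\sqrt s$. Summing over columns and intervals,

$$E\sum_x\rho_x^2V_x^2\le Ks^{3/2}/\ell.$$

Some column in the middle half thus has $EV_x^2\le K\sqrt s/M^2$. Translation invariance gives $EX_x^2=w^2(L,s)+s/L$, and similarly for $X'$. Hence

$$|w(L,s)-w(\ell,s)|\le KM^{-1/2}s^{1/4}.$$

Apply the previous case to $w(\ell,s)$ and let $M\to\infty$. This gives $w^2(L,s)\simeq\sqrt{s/(2\pi\nu_0)}$, which completes the proof of Result 2.

### H. Current on a tilted substrate

With tilted boundary conditions, $H$ is still convex in the periodic part of the profile. The total variation bound of Sec. III A and Eqs. (13) and (14) hold with the same constants.

Suppose a relaxing particle at $z$ would choose column $y$ in the lattice profile and $y'\ne y$ in $X$. Its contribution to $D$ is $U_{y'}-U_y\ge G_z$. By Eqs. (13) and (14), the long-time fraction of such disagreements is at most $K(a+\varepsilon/a)$ for any $a>0$. Taking $a=\sqrt\varepsilon$ gives

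$$|J/p+j_L(M)|\le K\sqrt\varepsilon,\qquad M=2pmL.$$

Here $j_L(M)$ is the equilibrium probability of a left hop minus that of a right hop, given $\sum\eta_z=M$.

Shifting every step by $dM/L$ in the equilibrium weight shows that $j_L=-(\ln Z_L)'$. By Prékopa's theorem $Z_L$ is log-concave, so $j_L$ is nondecreasing. It takes values in $[-1,1]$.

For fixed $|\mu|<1$, the density proportional to $e^{\mu M}Z_L(M)$ has normalization $\mathrm{Tr}\,\mathsf T(\mu)^L$. Its mean is $L(\ln\Lambda)'(\mu)+o(1)$, and its variance is $O(L)$. The mode of a unimodal density is within $\sqrt3$ standard deviations of its mean, and at the mode $j_L=\mu$.

Consequently, as a function of $M/L$, $j_L$ converges to the inverse of $(\ln\Lambda)'$. The convergence is uniform, because the functions are monotone and the limit is continuous with range $(-1,1)$. Together with Eq. (22), this proves Result 3.

## IV. Conclusion

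The crossover from random deposition to growth with surface relaxation is governed by a reversible diffusion with the convex energy (3). In the range $\xi^d\,p\ln(1/p)\ll1$, this proves the scaling proposed in Ref. [5] for this model in every dimension, without assuming the Family-Vicsek form. In one dimension it also determines the scaling function and the three amplitudes, through the single constant $\nu_0=4-2\sqrt2$.

Two limitations remain. The current formula holds for arbitrarily large systems, but we have not proved the roughness formulas when both $L$ and $t$ tend to infinity before $p\to0$. The method also relies on the gradient structure of the relaxation rule. It does not cover the Kardar-Parisi-Zhang and Villain-Lai-Das Sarma models of Ref. [5].
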